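\documentclass[12pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Multiaffine Polynomials and Hypergeometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all multiaffine polynomials $P$ with $P(0)=1$ and all complex numbers $s$ for which $P^{-s}$ is Horn hypergeometric. Up to scaling the variables, $P$ must be the independence polynomial of a chordal graph, unless $s$ is one of $\frac12,-\frac12,-\frac32,\ldots$. For these exponents there is one further family, built from the continuants of odd cycles.
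\end{abstract}

\maketitle

\section{}

A polynomial $P\in\C[x_1,\ldots,x_n]$ is {\it multiaffine} if it has degree at most one in each variable. We say that it is {\it normalized} if it is multiaffine and
$$
P=1+x_1+\cdots+x_n+(\text{terms of higher degree}).
$$
The basic example is the {\it independence polynomial} of a simple graph $\Gamma$ on $\{1,\ldots,n\}$,
$$
I_\Gamma(x)=\sum_I x^I,\qquad x^I:=\prod_{i\in I}x_i,
$$
summed over the sets $I$ of pairwise non-adjacent vertices. The graph is {\it chordal} if none of its induced subgraphs is a cycle of length at least $4$.

A power series $\sum_{m\geq0}f_mx^m$ is {\it Horn hypergeometric} if there are rational functions $r_1,\ldots,r_n$ such that
\begin{equation}\label{horn}
f_m\neq0,\qquad f_{m+e_i}/f_m=r_i(m),\qquad i=1,\ldots,n,
\end{equation}
for all $m\geq 0$. Here $e_1,\ldots,e_n$ is the standard basis of $\Z^n$. We call the series {\it generically hypergeometric} if \eqref{horn} holds for {\it generic} $m\geq0$, that is, outside the zero set of some nonzero polynomial.

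Radchenko and Rodriguez Villegas~\cite{RRV} proved that $I_\Gamma^{-s}$ is Horn hypergeometric for every $s\notin\Z_{\leq0}$ if $\Gamma$ is chordal, and that $\Gamma$ is chordal if $I_\Gamma^{-1}$ is Horn hypergeometric. We will prove a converse for an arbitrary exponent and an arbitrary multiaffine polynomial. In this generality new examples appear. The first is
$$
\frac1{\sqrt{1+x_1+x_2+x_3-4x_1x_2x_3}}
=\sum_{m\geq0}\frac{(\half)_{m_1+m_2-m_3}(\half)_{m_1-m_2+m_3}(\half)_{-m_1+m_2+m_3}}{m_1!\,m_2!\,m_3!}\,x^m,
$$
where $(z)_k:=z(z+1)\cdots(z+k-1)$ and $(z)_{-k}:=1/(z-k)_k$ for $k\geq0$.

To describe the others, call a set of integers $I=\{i_1<\cdots<i_k\}$ {\it alternating} if $k$ and all the differences $i_{j+1}-i_j$ are odd. For odd $r$ let
$$
E_r(x_1,\ldots,x_r):=1+\sum_I(-4)^{(|I|-1)/2}x^I,
$$
where $I$ runs over the alternating subsets of $\{1,\ldots,r\}$. Thus
\begin{align*}
E_1&=1+x_1,\\
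E_3&=1+x_1+x_2+x_3-4x_1x_2x_3,\\
E_5&=1+\sum_{i\bmod5}x_i-4\sum_{i\bmod5}x_ix_{i+1}x_{i+2}+16\,x_1x_2x_3x_4x_5.
\end{align*}
By a {\it block} we mean a polynomial $E_r(X_1,\ldots,X_r)$, where $X_k=\sum_{j\in B_k}x_j$ for disjoint non-empty sets $B_1,\ldots,B_r$.

Suppose that $P'$ and $P''$ are normalized polynomials in variables indexed by sets $J'$ and $J''$. Suppose also that both have total degree at most one in the variables indexed by the possibly empty set $C=J'\cap J''$. Write
$$
P'=A'+\sum_{j\in C}x_jB_j',\qquad P''=A''+\sum_{j\in C}x_jB_j''
$$
with coefficients free of these variables. The {\it gluing} of $P'$ and $P''$ is the normalized polynomial
\begin{equation}\label{gluing}
A'A''+\sum_{j\in C}x_jB_j'B_j''.
\end{equation}
Let $\cP$ be the smallest class that contains the blocks and is closed under gluing. For example, gluing $E_3$ to $1+x_3+x_4$ gives $(1+x_1+x_2)(1+x_4)+x_3(1-4x_1x_2)\in\cP$. For independence polynomials, \eqref{gluing} joins two graphs along a clique, so the blocks with $r=1$ generate exactly the $I_\Gamma$ with $\Gamma$ chordal.

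Our main result is the following.

\begin{theorem}\label{main-thm}
Let $P$ be multiaffine with $P(0)=1$ and let $s\in\C\setminus\Z_{\leq0}$. Then $P^{-s}$ is Horn hypergeometric if and only if, after multiplying the variables by suitable nonzero constants, one of the following holds.

1) $P=I_\Gamma$ for a chordal graph $\Gamma$.

2) $P\in\cP$ and $s\in\{\half,-\half,-\tfrac32,\ldots\}$.
\end{theorem}

No further normalized polynomials appear if we allow a numerator and weaken \eqref{horn}.

\begin{theorem}\label{numerator-thm}
Let $P$ be normalized and let $s\in\C\setminus\Z_{\leq0}$. The following are equivalent.

1) $NP^{-s}$ is generically hypergeometric for some polynomial $N$.

2) Either $P=I_\Gamma$ for a chordal graph $\Gamma$, or $s\in\half+\Z$, $P\in\cP$ and some cubic term of $P$ has coefficient $-4$.
\end{theorem}

In particular, if $P$ has non-negative coefficients, then 1) for a single $s$ forces $P$ to come from a chordal graph. This applies to the independence polynomials of all graphs, and of all hypergraphs with edges of size at least two.

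For $s=1$ we need not assume that $P$ is multiaffine.

\begin{corollary}\label{reciprocal}
Let $P$ be any polynomial with $P(0)=1$ whose restrictions to the coordinate axes have no multiple roots. Then $1/P$ is Horn hypergeometric if and only if $P=I_\Gamma(t_1x_1,\ldots,t_nx_n)$ with $\Gamma$ chordal and all $t_i\neq0$.
\end{corollary}

We treat the new examples in \S\ref{examples}. In \S\ref{ore-sato} we attach to a generically hypergeometric series $NP^{-s}$ an integer-valued function on $\{0,\pm1\}^n$. In \S\ref{rigidity} we use it to show that $P$ is determined by its terms of degree at most three. We find the possibilities for these terms in \S\ref{classification}, where the three statements above are proved. The last section has some complements, including a discussion of what remains open.

The converse in~\cite{RRV} is obtained from de Bruijn's asymptotics for the diagonal coefficients of $1/I_\Gamma$ when $\Gamma$ is a cycle. Biswas, Habib and Venkatesh~\cite{BHV} gave a second proof of the same characterization, using colorings and the same asymptotics. Powers of independence polynomials of hypergraphs are interpreted through colorings in~\cite{PRV}, and rational Horn series in two variables are studied in~\cite{CDRV}. Up to normalization $E_r-1$ is the cyclic continuant, or rotundus, of~\cite{CO}. The polynomial $E_3(-x)$ is familiar from the positivity results of Askey and Gasper~\cite{AG}, and the expansion of $E_3^{-1/2}$ above is a form of the Pfaff--Saalsch\"utz sum.

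\section{}\label{examples}

We write $|m|:=\sum m_i$ and $m!:=\prod m_i!$. For odd $r$ let
$$
S_j(m):=m_j-m_{j+1}+\cdots+m_{j+r-1},
$$
with indices modulo $r$. Then $S_j(m)+S_{j+1}(m)=2m_j$.

\begin{proposition}\label{E-expansion}
For every odd $r$ we have
\begin{equation}\label{E-series}
E_r(x)^{-1/2}=\sum_{m\geq0}(-1)^{|m|(r+1)/2}\prod_{j=1}^r(\half)_{S_j(m)}\,\frac{x^m}{m!}.
\end{equation}
\end{proposition}

\begin{proof}
The case $r=1$ is the binomial series, so let $r\geq3$. For an invertible symmetric matrix $H$ and a polynomial $f(t_1,\ldots,t_r)$, let $\langle f\rangle$ be the value at $t=0$ of $\exp\bigl(\half\sum(H^{-1})_{ij}\partial_i\partial_j\bigr)f$. Then
\begin{equation}\label{gauss}
\langle\partial_jf\rangle=\langle(Ht)_jf\rangle,\qquad
\sum_{m\geq0}\langle t^{2m}\rangle\frac{y^m}{m!}=\left(\frac{\det(H-2\diag y)}{\det H}\right)^{-1/2}.
\end{equation}
Indeed, for positive definite $H$ these are standard properties of the Gaussian measure with density proportional to $\exp(-\half t^THt)$. Coefficient by coefficient they are identities of rational functions of $H$, so they hold in general.

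We take for $H$ the adjacency matrix of the cycle of length $r$. The permutations contributing to $\det(H+\diag z)$ are two rotations and the matchings of the cycle. A matching is determined by the set of vertices it misses, and the sets that occur are the alternating ones. Hence
$$
\det(H+\diag z)=2+\sum_{I\text{ alternating}}(-1)^{(r-|I|)/2}z^I.
$$
So $\det H=2$, and for $y=(-1)^{(r+1)/2}x$ the quotient of determinants in \eqref{gauss} is $E_r(x)$.

It remains to find the moments. Put $w_j:=t_{j-1}t_j$. The first identity in \eqref{gauss} with $f=t_jt^a$ gives
$$
\langle t^aw_j\rangle+\langle t^aw_{j+1}\rangle=(a_j+1)\langle t^a\rangle .
$$
As $r$ is odd, this cyclic system has the unique solution $\langle t^aw_j\rangle=\half(S_j(a)+1)\langle t^a\rangle$. Multiplying $t^a$ by $w_j$ increases $S_j(a)$ by $2$ and leaves the other $S_k(a)$ unchanged. If $|a|$ is even, the numbers $k_j:=S_j(a)/2$ are integers and $t^a=\prod w_j^{k_j}$. For large $M$ we therefore have
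$$
\langle t^a\rangle\prod_j(\half+k_j)_M=\Bigl\langle\prod_jw_j^{k_j+M}\Bigr\rangle=\prod_j(\half)_{k_j+M},
$$
that is,
\begin{equation}\label{moments}
\langle t^a\rangle=\prod_j(\half)_{S_j(a)/2}.
\end{equation}
Now take $a=2m$.
\end{proof}

\begin{corollary}\label{sufficiency}
If $P\in\cP$ and $s\in\{\half,-\half,-\tfrac32,\ldots\}$, then $P^{-s}$ is Horn hypergeometric.
\end{corollary}

\begin{proof}
Let $f_m(s)$ be the coefficients of $E_r^{-s}$. For fixed $a\geq0$, the quotient $f_{m-a}(\half)/f_m(\half)$ is by \eqref{E-series} a rational function of $m$ defined at every $m\geq0$. This includes those $m$ for which $m-a$ has a negative entry, where the value is zero. Since $E_r^{-s}$ is a polynomial times $E_r^{-1/2}$, we get $f_m(s)=R(m)f_m(\half)$ with $R$ rational and defined at every $m\geq0$. By the chain rule, $(-1)^{|m|}m!f_m(s)$ is a monic polynomial in $s$ with integer coefficients. It has no root in $\half+\Z$, so $R(m)\neq0$. This proves the claim for $E_r$.

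Replacing variables by sums of variables introduces only multinomial coefficients, so the claim holds for blocks. Finally, let $g_k$ be the coefficients of $(1+\sum_{j\in C}x_j)^{-s}$. Then
$$
\Bigl(A+\sum_{j\in C}x_jB_j\Bigr)^{-s}=\sum_{k\geq0}g_k\,A^{-s-|k|}\prod_{j\in C}(x_jB_j)^{k_j}.
$$
Hence, if $P'^{-s}$ and $P''^{-s}$ have coefficients $f'$ and $f''$, the same power of \eqref{gluing} has coefficients $f'_{m|J'}f''_{m|J''}/g_{m|C}$. So gluing preserves the claim.
\end{proof}

The remaining half-integers behave differently.

\begin{proposition}\label{three-halves}
The series $E_3^{-s}$ is not Horn hypergeometric for $s=\frac32,\frac52,\ldots$.
\end{proposition}

\begin{proof}
Suppose it is. Let $a_m$ and $b_m$ be the coefficients of $E_3^{-3/2}$ and $E_3^{-1/2}$. Both series are polynomial multiples of $E_3^{-s}$, and $b_m\neq0$. So there is a rational function that is defined and equal to $a_m/b_m$ whenever all entries of $m$ are large. In particular there is a $d$ such that, for every large $p$,
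$$
a_{p,k,k}/b_{p,k,k}=O(k^d),\qquad k\to\infty.
$$
By \eqref{E-series},
$$
4^{-k}b_{p,k,k}=b_{p,0,0}\,\frac{(\frac14-\frac p2)_k(\frac34-\frac p2)_k}{k!^2}=O(k^{-p-1}).
$$
On the other hand, $\partial_1E_3^{-1/2}=-\half(1-4x_2x_3)E_3^{-3/2}$ gives
$$
4^{-k}a_{p,k,k}=-2(p+1)\sum_{j=0}^k4^{-j}b_{p+1,j,j}.
$$
The sum tends to $b_{p+1,0,0}\cdot{}_2F_1(-\frac14-\frac p2,\frac14-\frac p2;1;1)$, which is nonzero by Gauss's summation formula. Thus $d\geq p+1$ for all large $p$, a contradiction.
\end{proof}

\section{}\label{ore-sato}

Call a normalized polynomial $P$ {\it admissible} if $F=NP^{-s}$ is generically hypergeometric for some polynomial $N$ and some $s\notin\Z_{\leq0}$. All members of $\cP$ are admissible, by Corollary~\ref{sufficiency}. From now on we fix an admissible $P$ and such a series
$$
F=\sum_{m\geq0}f_mx^m,\qquad f_m=u_m\prod_{i=1}^n\binom{-s}{m_i}.
$$

For generic $m$ we have $u_{m+e_i}/u_m=\rho_i(m)$, where the $\rho_i$ are nonzero rational functions with $\rho_i(m)\rho_j(m+e_i)=\rho_j(m)\rho_i(m+e_j)$. The Ore--Sato theorem (see~\cite{AP}) states that any such functions have the form
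$$
\rho_i(m)=t_i\,\frac{R(m+e_i)}{R(m)}\prod_\nu\bigl((v^\nu\cdot m+\alpha_\nu)_{v^\nu_i}\bigr)^{\epsilon_\nu}.
$$
Here $t_i\in\C^\times$, $R$ is rational, the product is finite, the vectors $v^\nu\in\Z^n$ are primitive, $\alpha_\nu\in\C$ and $\epsilon_\nu=\pm1$.

For primitive $v$ and $\alpha\in\C/\Z$, let $D(v,\alpha)$ be the sum of the $\epsilon_\nu$ with $(v^\nu,\alpha_\nu\bmod\Z)=(v,\alpha)$, minus the corresponding sum for $(-v,-\alpha)$. Splitting the Pochhammer symbols into linear factors we obtain
\begin{equation}\label{rho}
\rho_i(m)=t_i'\,\frac{R_i(m+e_i)}{R_i(m)}\prod_{w,\gamma}(w\cdot m+\gamma)^{\mu_i(w,\gamma)}
\end{equation}
with $R_i$ rational. In this product $w$ runs over the vectors in $\Q^n$ with $w_i=1$, and $\gamma$ over a fixed set of representatives of $\C/\Z$ containing $0$. The exponents are
\begin{equation}\label{mu-D}
\mu_i(v/v_i,\gamma)=D(v,v_i\gamma),\qquad v\text{ primitive},\quad v_i>0.
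\end{equation}
Note that $\mu_i(w,\gamma)$ is the total order of $\rho_i$ along the hyperplanes $w\cdot m+\gamma\in\Z$. So it depends on no choices, and it is unchanged if $u_m$ is multiplied by a nonzero rational function.

For $J\subseteq\{1,\ldots,n\}$ let $P_J$ be obtained from $P$ by setting $x_l=0$ for $l\notin J$. Fix generic values of the $m_l$, $l\notin J$, divisible by the denominators of all the $w$ that occur. The coefficient of $\prod_{l\notin J}x_l^{m_l}$ in $F$ is a generically hypergeometric series $F_J=N_JP_J^{-s'}$, with $N_J$ a polynomial and $s'-s\in\Z_{\geq0}$. Hence $P_J$ is admissible. Replacing $s$ by $s'$ changes $u_m$ by a rational factor. By \eqref{rho}, the exponents of $F_J$ are therefore obtained by summing $\mu_i(w,\gamma)$ over all $w$ with a given restriction to $J$.

The next lemma is the main consequence of $P$ being multiaffine.

\begin{lemma}\label{positivity}
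We have $t_i'=1$ and $\sum_w\mu_i(w,\gamma)=0$ for each $\gamma$. For $y\in\R_{\geq0}^n$ with $y_i=0$ and $z\in\R$,
\begin{equation}\label{tail}
\sum_{w\cdot y>z}\mu_i(w,\gamma)\geq0,
\end{equation}
with equality if $\gamma=0$ and $z<0$.
\end{lemma}

\begin{proof}
Write $P=A+x_iB$ and $N=\sum_{l=0}^dN_lx_i^l$, where $A,B,N_l$ are free of $x_i$. For $k\geq d$ the coefficient of $x_i^k$ in $F$ is
$$
\sum_{l=0}^dN_l\binom{-s}{k-l}A^{-s}(B/A)^{k-l}.
$$
Since $B/A$ has constant term $1$, the coefficients of $(B/A)^k$ are polynomials in $k$. It follows that for each $m'\geq0$ with $m'_i=0$ there is a rational function $U$ with $U(k)=u_{m'+ke_i}$ for $k\geq d$, whose denominator divides a polynomial independent of $m'$.

Take $m'$ generic and such that all $w\cdot m'$ are integers. Then the number of poles of $U$, and the number of its zeros in $\Z_{\geq0}$, are bounded independently of $m'$. Also $U(k+1)/U(k)=\rho_i(m'+ke_i)$. The left side tends to $1$ as $k\to\infty$ and has total order zero on each coset of $\Z$. This gives the first two claims, and then
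$$
U(k)=\mathrm{const}\cdot R_i(m'+ke_i)\prod_{w,\gamma}\bigl((k+\gamma)_{w\cdot m'}\bigr)^{\mu_i(w,\gamma)}.
$$
So for all integers $z$, with a bounded number of exceptions, the order of $U$ at $-\gamma-z$ is the sum in \eqref{tail} with $y=m'$.

Suppose that this sum is negative for some real $(y,z)$. After increasing $z$ slightly, it stays negative on an open cone around $(y,z)$. Choosing $m'$ large in a direction close to $y$, we get arbitrarily many poles of $U$, which is impossible. In the same way, a positive value with $\gamma=0$ and $z<0$ would give arbitrarily many zeros at positive integers.
\end{proof}

Along a generic ray, the rational function $f_m/f_{m+e_i}$ tends to
$$
\phi_i(m):=-\prod_{w,\gamma}(w\cdot m)^{-\mu_i(w,\gamma)}.
$$
The map $\phi=(\phi_1,\ldots,\phi_n)$ is the Horn--Kapranov parametrization~\cite{K} attached to $F$. The following is a case of the principle, going back to Horn, that it parametrizes singular points of the series.

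\begin{lemma}\label{horn-map}
We have $P(\phi)=0$ and $m_j\phi_i\,\partial_iP(\phi)=m_i\phi_j\,\partial_jP(\phi)$ for all $i,j$.
\end{lemma}

\begin{proof}
Put $\theta_k:=x_k\partial_k$. Let $\xi=p_0+\sum_kp_k\theta_k$ be an operator with polynomial coefficients that kills $P^{-s}$. Then $\xi^lF=M_lP^{-s}$ with polynomials $M_l$. As $\C[x]$ is Noetherian, $F$ is killed by some $L=\xi^d-\sum_{l<d}q_l\xi^l$ with $d\geq1$ and $q_l\in\C[x]$. Writing $L=\sum_ax^aL_a(\theta)$, we get the identity of rational functions
$$
\sum_aL_a(m-a)f_{m-a}/f_m=0.
$$
Replace $m$ by $\lambda m$, divide by $\lambda^d$ and let $\lambda\to\infty$. The result is $\bigl(\sum_kp_k(\phi)m_k\bigr)^d=0$. We apply this to $\xi=P\theta_1+s(\theta_1P)$ and to $\xi=(\theta_iP)\theta_j-(\theta_jP)\theta_i$.
\end{proof}

\begin{lemma}\label{two-variables}
If $n=2$, then either $P=(1+x_1)(1+x_2)$ and $\mu_1=0$, or $P=1+x_1+x_2$ and the only nonzero values of $\mu_1$ are $\mu_1((1,1),s)=1$ and $\mu_1((1,0),s)=-1$.
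\end{lemma}

\begin{proof}
Let $P=1+x_1+x_2+ax_1x_2$. By Lemma~\ref{horn-map}, $m_1(1+\phi_1)=m_2(1+\phi_2)$. So $\phi=(\lambda m_2-1,\lambda m_1-1)$ for some $\lambda\in\C(m_1,m_2)$, and $P(\phi)=0$ becomes
$$
am_1m_2\lambda^2-(a-1)(m_1+m_2)\lambda+a-1=0.
$$
The discriminant $(a-1)\bigl((a-1)(m_1+m_2)^2-4am_1m_2\bigr)$ is a square only if $a=1$ or $a=0$. For $N=1$ these cases give $\rho_1=1$ and $\rho_1=(m_1+m_2+s)/(m_1+s)$ respectively. A numerator $N$ only multiplies the generic $u_m$ by a rational function.
\end{proof}

Thus every $x_ix_j$ has coefficient $0$ or $1$ in $P$. The {\it graph of $P$} is the graph $\Gamma$ in which distinct vertices $i,j$ are adjacent, written $i\sim j$, when this coefficient is $0$.

We will use several times that a finitely supported function $\mu$ with sum zero satisfies
\begin{equation}\label{integral}
\int_\R\Bigl(\sum_{w\cdot y>z}\mu(w)\Bigr)dz=\sum_w\mu(w)\,w\cdot y.
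\end{equation}
If the integrand is non-negative, the right side vanishes, and the numbers $w\cdot y$ are distinct on the support of $\mu$, then $\mu=0$.

Put $D(v):=\sum_\alpha D(v,\alpha)$ for primitive $v$, and $D(v):=0$ otherwise. Let $D_J$ be the corresponding function for $F_J$. We abbreviate $D_{\{i,j\}}$ to $D_{ij}$, and so on.

\begin{proposition}\label{D-properties}
The function $D$ is odd and supported on $\{0,\pm1\}^n$, and the following hold.
\begin{enumerate}
\item[(i)] $\sum_{v_i=1}D(v)=0$ and $\phi_i=-\prod_{v_i=1}(v\cdot m)^{-D(v)}$.
\item[(ii)] For $y\geq0$ with $y_i=0$ and all $z$,
$$
T_i(y,z):=\sum_{v_i=1,\ v\cdot y>z}D(v)\geq0.
$$
\item[(iii)] $D_J(w)=\sum_{v|J=w}D(v)$ for $w\neq0$.
\item[(iv)] If $i\sim j$ then $D_{ij}(1,1)=1$, $D_{ij}(1,0)=-1$ and $D_{ij}(1,-1)=0$. Otherwise $D_{ij}=0$.
\item[(v)] If $D(v)\neq0$ for some $v$ with entries of both signs, then $s\in\half+\Z$.
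\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\not\equiv s\bmod\Z$. Lemma~\ref{two-variables} applied to $F_{\{i,j\}}$ gives $\sum_w\mu_i(w,\gamma)w_j=0$ for all $j\neq i$. By \eqref{tail} and \eqref{integral}, $\mu_i(\cdot,\gamma)=0$.

Now suppose $D(v,\alpha)\neq0$ and $v_i>0$. By \eqref{mu-D}, all $v_i$ solutions of $v_i\gamma=\alpha$ in $\C/\Z$ are equal to $s$. Hence $v_i=1$ and $\alpha=s$. Since $D(-v,-\alpha)=-D(v,\alpha)$, the inequality $v_i<0$ similarly forces $v_i=-1$ and $\alpha=-s$. This gives the claim on the support, and shows that $D(v)=\mu_i(v,s)$ when $v_i=1$. Parts (i)--(iv) now restate what was shown above.

In (v) let $v_i=1$ and $v_j=-1$. Then $s\equiv-s$, so $2s\in\Z$. For generic $y$ near $e_j$, the function $T_i(y,\cdot)$ jumps at the negative number $v\cdot y$. By the last claim of Lemma~\ref{positivity}, $s$ is not an integer.
\end{proof}

\section{}\label{rigidity}

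In this section and the next, (i)--(v) refer to Proposition~\ref{D-properties}.

\begin{lemma}\label{non-edge}
If $i\neq j$ are not adjacent, then $D(v)=0$ whenever $v_iv_j\neq0$.
\end{lemma}

\begin{proof}
Divide the vectors with $v_i=1$ into three levels according to $\beta=v_j$. By (iii) and (iv), $D$ has sum zero on each level. Apply (ii) to $e_j+\varepsilon y$ and $\beta+\varepsilon z$ with small $\varepsilon>0$. This shows that the inequality (ii) holds on each level separately. By \eqref{integral}, the integers
$$
M_\beta(k):=\sum_{v_i=1,\ v_j=\beta}D(v)v_k,\qquad k\neq i,j,
$$
are non-negative, and $D$ vanishes on level $\beta$ if they are all zero. As $M_\beta(k)$ depends only on $D_{ijk}$, it is enough to treat the case $n=3$, $(i,j,k)=(1,2,3)$.

Suppose that $D$ does not vanish on a level $\beta\neq0$. By (iv), $M_{-1}(3)+M_0(3)+M_1(3)$ is $1$ if $1\sim3$ and $0$ otherwise. So $1\sim3$ and $D$ vanishes on the other two levels. By (iii) and (iv), the only nonzero values of $D$ with $v_1=1$ are then
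$$
D(1,\beta,1)=1,\qquad D(1,\beta,0)=-1.
$$
As $D$ is odd, the same argument applies with $1$ and $2$ interchanged. It gives $2\sim3$ and $D(\beta,1,0)=-1$. For $\beta=-1$ this contradicts oddness, so $\beta=1$. Now (i) gives $D(e_3)=-1$ and
$$
\phi=(-\tau,-\tau,\tau-1),\qquad\tau=\frac{m_1+m_2}{m_1+m_2+m_3}.
$$
But $P=(1+x_1)(1+x_2)+x_3(1+bx_1x_2)$ for some $b$. Hence $P(\phi)=\tau(\tau-1)(1+b\tau)\neq0$, contrary to Lemma~\ref{horn-map}.
\end{proof}

\begin{lemma}\label{clique}
Let $\Gamma$ be complete and $n\geq2$. Then $D(e_j)=-1$ for all $j$, and apart from the $\pm e_j$ the support of $D$ lies in $\{\pm1\}^n$. Moreover, $D(v)\geq0$ if $v\in\{\pm1\}^n$ has at most one negative entry.
\end{lemma}

\begin{proof}
Let $m_i\to\infty$ with the other variables fixed and generic. By (i), $\phi_i\to-1$. For $j\neq i$ the function $\phi_j$ has degree $-D_{ij}(1,1)-D_{ij}(-1,1)=-1$ in $m_i$. So $\phi\to-e_i$, a point where all first derivatives of $P$ equal $1$. By Lemma~\ref{horn-map},
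$$
-m_j=\lim m_i\phi_j=\pm\prod_{v_j=1,\ v_i=0}(v\cdot m)^{-D(v)}.
$$
Unique factorization and oddness give the first assertion.

Now take $y=(1,\ldots,1)-e_i$. Among the vectors with $i$-th entry $1$, the scalar product with $y$ is largest only at $(1,\ldots,1)$. It is smallest only at $-v$, where $v=(1,\ldots,1)-2e_i$. Hence $D(1,\ldots,1)=T_i(y,n-2)$ and, by (i), $D(v)=-D(-v)=T_i(y,1-n)$. Both are non-negative.
\end{proof}

\begin{lemma}\label{triangle}
Let $\Gamma$ be complete and $n=3$. Then either $P=1+x_1+x_2+x_3$ and $D(1,1,1)=1$, or $P=E_3$ and $D(1,1,1)=0$. In both cases $D(v)=1-D(1,1,1)$ if $v\in\{\pm1\}^3$ has exactly one negative entry.
\end{lemma}

\begin{proof}
The last statement follows from (iii), (iv) and Lemma~\ref{clique}. The inequalities of that lemma then show that $D(1,1,1)$ is $1$ or $0$. At $m=(1,1,1)$ every $\phi_i$ equals $-1/3$ in the first case and $1$ in the second. Since $P(\phi)=0$, the coefficient of $x_1x_2x_3$ is $0$ or $-4$ respectively.
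\end{proof}

We call a triangle $J$ of $\Gamma$ {\it exceptional} if $P_J=E_3$, and {\it ordinary} otherwise.

\begin{proposition}\label{uniqueness}
Two admissible polynomials $P,P'$ with the same graph and the same exceptional triangles are equal.
\end{proposition}

\begin{proof}
We show by induction on $n$ that $P=P'$ and $D=D'$, whichever numerators and exponents are used to define $D$ and $D'$. The case $n\leq2$ is known. Assume that $P_J=P'_J$ and $D_J=D'_J$ for all proper subsets $J$, so that $P-P'=bx_1\cdots x_n$. It suffices to prove $D=D'$, because then both polynomials vanish at $\phi$ and hence $b=0$.

If $\Gamma$ is not complete, then $D$ and $D'$ vanish on $\{\pm1\}^n$ by Lemma~\ref{non-edge}. Their other values are determined by (iii), by descending induction on the number of nonzero entries.

Let $\Gamma$ be complete. For $n=3$ use Lemmas~\ref{clique} and~\ref{triangle}. For $n\geq4$ the difference $D-D'$ is supported on $\{\pm1\}^n$, and by (iii) it changes sign when one entry does. Thus
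$$
D(v)-D'(v)=c\,v_1\cdots v_n,\qquad c\in\Z.
$$
If $n$ is even, oddness gives $c=0$. If $n\geq5$, take $y=(0,1,\ldots,1)$. The functions $T_1(y,\cdot)$ and $T_1'(y,\cdot)$ are non-negative, and each has integral $n-1$ by \eqref{integral} and (iv). For $0\leq j\leq n-2$ their difference on the interval $(n-3-2j,\,n-1-2j)$ is
$$
c\sum_{l=0}^j(-1)^l\binom{n-1}l=(-1)^jc\binom{n-2}j.
$$
Integrating its absolute value gives $2^{n-1}|c|\leq2(n-1)$, so again $c=0$.
\end{proof}

\section{}\label{classification}

It remains to find which graphs and which sets of exceptional triangles occur.

\begin{proposition}\label{chordal}
The graph of an admissible polynomial is chordal.
\end{proposition}

\begin{proof}
If not, we may restrict the variables and assume that $\Gamma$ is a cycle of length $n\geq4$. Its proper induced subgraphs are chordal, so their independence polynomials are admissible. By Proposition~\ref{uniqueness}, $P=I_\Gamma+bx_1\cdots x_n$ for some $b$. Lemma~\ref{non-edge} together with (i), (iii) and (iv) gives
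$$
\phi_i=-\frac{m_i^2}{(m_{i-1}+m_i)(m_i+m_{i+1})}.
$$
Put $h:=\prod_im_i/(m_i+m_{i+1})$. Then $I_\Gamma(\phi)=2h$, an identity that appears in the last section of~\cite{RRV}. To see it directly, take $m>0$ and orient each edge $ij$ independently, towards $i$ with probability $m_i/(m_i+m_j)$. By inclusion--exclusion $I_\Gamma(\phi)$ is the probability that there is no sink, and only the two cyclic orientations have none. So $P(\phi)=2h+(-1)^nbh^2$. This is not zero, since $h$ is not constant.
\end{proof}

\begin{lemma}\label{count}
Suppose that $\Gamma$ is complete, $n\geq4$, and any four vertices contain an exceptional triangle. Then exactly $\binom n2-n$ triangles are ordinary.
\end{lemma}

\begin{proof}
Let $p(J)$ be the sum of $D(v)$ over the $v\in\{\pm1\}^n$ that equal $1$ on $J$. Then $p(\emptyset)=0$, and $p(J)=1$ if $J$ is a vertex, an edge or an ordinary triangle. For $|J|\geq3$ and $i\in J$, Lemma~\ref{clique} applied to $D_J$ gives $0\leq p(J)\leq p(J\setminus\{i\})$. So $p(J)=0$ whenever $J$ contains an exceptional triangle. By inclusion--exclusion,
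$$
\sum_J(-1)^{|J|}p(J)=D(-1,\ldots,-1)=-p(\{1,\ldots,n\})=0,
$$
which is the claim.
\end{proof}

In particular, {\it every clique with four vertices contains $0$ or $2$ exceptional triangles}. Triple systems with this property were classified by Frankl and F\"uredi~\cite{FF}. They come either from points on a circle or from a design on six points, and Lemma~\ref{count} excludes the design. We give a direct argument in the form we need.

\begin{proposition}\label{blocks}
An admissible polynomial whose graph is complete is a block.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the graph on $\{2,\ldots,n\}$ in which $jk$ is an edge if $\{1,j,k\}$ is exceptional. By the rule just stated, a triple not containing $1$ is exceptional if and only if it spans an odd number of edges of $\Lambda$. The same rule shows that $\Lambda$ has no triangle and no induced pair of disjoint edges.

Nor does $\Lambda$ have an induced cycle of length $5$. Together with the vertex $1$, such a cycle would give six vertices with ten ordinary triangles and an exceptional triangle among any four. Lemma~\ref{count} requires nine ordinary triangles. Longer induced cycles contain an induced pair of disjoint edges. A shortest odd cycle is induced, so $\Lambda$ is bipartite.

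Let $X,Y$ be its two classes, with the isolated vertices in $Y$. As there is no induced pair of disjoint edges, the neighborhoods of the vertices of $X$ are nested. List $X$ in order of decreasing neighborhoods. Insert each vertex of $Y$ after its last neighbor and before the next vertex of $X$, or at the front if it is isolated. Finally add the vertex $1$ to $Y$ and put it first. Then $j\in X$ and $k\in Y$ are joined in $\Lambda$ exactly when $j$ precedes $k$. Counting edges, we see that a triple is exceptional if and only if its pattern in the list is $XYX$ or $YXY$.

The list begins and ends in $Y$. So it consists of an odd number of maximal runs $B_1,\ldots,B_r$ of vertices of the same class. The block attached to these sets has the same graph and the same exceptional triangles as $P$. It equals $P$ by Proposition~\ref{uniqueness}.
\end{proof}

\begin{lemma}\label{common}
If $\{i,j,k\}$ is exceptional, then any two common neighbors of $i$ and $j$ are adjacent.
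\end{lemma}

\begin{proof}
We first show that every common neighbor $l\neq k$ is adjacent to $k$. Suppose not. We may assume $n=4$ and $(i,j,k,l)=(1,2,3,4)$. By Lemma~\ref{non-edge} and (iii),
$$
D=D_{123}+D_{124}-D_{12},
$$
where each $D_J$ is placed on the vectors that vanish outside $J$. If $\{1,2,4\}$ is exceptional, then $T_1((0,2,1,1),1)=D(1,1,0,0)=-1$, contrary to (ii). If it is ordinary, then at $m=(1,1,1,m_4)$ we find
$$
\phi=(\tau,\tau,1,\tau-1),\qquad\tau=2/(2+m_4).
$$
Proposition~\ref{uniqueness}, applied to the subsets with three elements, shows that
$$
P=(1+x_3)(1+x_4)+x_1+x_2-4x_1x_2x_3+bx_1x_2x_3x_4.
$$
Hence $P(\phi)=\tau(1-\tau)(4-b\tau)\neq0$, again a contradiction.

Now let $l,l'$ be two common neighbors other than $k$. Both are adjacent to $i,j,k$. The clique $\{i,j,k,l\}$ has a second exceptional triangle, formed by $l$ and two of $i,j,k$. The first part of the proof, applied to this triangle, gives $l'\sim l$.
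\end{proof}

\begin{proposition}\label{in-P}
Every admissible polynomial belongs to $\cP$.
\end{proposition}

\begin{proof}
We first note a property of the members of $\cP$: if $i\sim j$ and $x_ix_j$ divides a monomial that occurs, then $i$ and $j$ lie in an exceptional triangle. For blocks this holds because, $r$ being odd, any two elements of $\{1,\ldots,r\}$ lie in an alternating triple. It is also preserved by gluing. Indeed, an edge of the glued polynomial lies in $J'$ or in $J''$, say in $J'$, and each monomial of \eqref{gluing} is a monomial of $P'$ times variables outside $J'$.

We now use induction on $n$. By Proposition~\ref{blocks} we may assume that $\Gamma$ has two non-adjacent vertices. Let $C$ be a minimal set separating them, and let $V,W$ be the components of $\Gamma\setminus C$ that contain them. Since $\Gamma$ is chordal, $C$ is a clique by Dirac's theorem~\cite[Thm.~4.1]{G}. By minimality, each vertex of $C$ has neighbors in both $V$ and $W$.

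Let $i\neq j$ be in $C$. A shortest path from $i$ to $j$ through $V$ forms an induced cycle with the edge $ij$, so it has length two. The same holds for $W$. Thus $i$ and $j$ have two non-adjacent common neighbors, and by Lemma~\ref{common} they lie in no exceptional triangle.

Let $J'=V\cup C$ and let $J''$ be the complement of $V$. By induction $P_{J'}$ and $P_{J''}$ belong to $\cP$. By the property noted above, they have total degree at most one in the variables indexed by $C$. Their gluing is a member of $\cP$ with the same graph and the same exceptional triangles as $P$. It equals $P$ by Proposition~\ref{uniqueness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{numerator-thm}]
Assume 1). The graph $\Gamma$ of $P$ is chordal. If no triangle is exceptional, then $P=I_\Gamma$ by Proposition~\ref{uniqueness}. If a triangle $J$ is exceptional, then $x^J$ has coefficient $-4$ and $D_J(1,1,-1)=1$. So $s\in\half+\Z$ by (v), and $P\in\cP$ by Proposition~\ref{in-P}.

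Conversely, in the chordal case we can take $N=1$ by~\cite{RRV}. In the other case we take for $N$ a large power of $P$ and use Corollary~\ref{sufficiency}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The conditions are sufficient by~\cite{RRV} and Corollary~\ref{sufficiency}. Suppose that $P^{-s}$ is Horn hypergeometric. Then the linear coefficients of $P$ are nonzero, so we can normalize $P$ by scaling. If 1) fails, Theorem~\ref{numerator-thm} and its proof show that $P\in\cP$, $s\in\half+\Z$ and some triangle is exceptional. Setting the other variables equal to zero, we see that $E_3^{-s}$ is Horn hypergeometric. Hence $s\leq\half$ by Proposition~\ref{three-halves}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{reciprocal}]
By Theorem~\ref{main-thm} we only have to show that $P$ is multiaffine if $1/P=\sum f_mx^m$ is Horn hypergeometric. Fix $i$. By partial fractions $f_{ke_i}=\sum_ja_j\lambda_j^k$, where $a_j\neq0$ and the $\lambda_j$ are the reciprocals of the roots of $P$ on the $i$-th axis. A nontrivial polynomial relation $p(k)f_{(k+1)e_i}=q(k)f_{ke_i}$ forces $\lambda_jp=q$ for all $j$. So there is exactly one root, and we may assume that $P$ restricts to $1+x_i$.

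Write $P=\sum P_a(x_i)x^a$ and $1/P=\sum G_a(x_i)x^a$, summed over $a\geq0$ with $a_i=0$. The only possible finite pole of $G_a$ is $-1$, so $(-1)^kf_{a+ke_i}$ is a polynomial in $k$ for large $k$. It also equals $f_{a+ke_i}/f_{ke_i}$, which by \eqref{horn} is given by one rational function for all $k\geq0$. Hence it is a polynomial for all $k\geq0$, which means that $G_a$ vanishes at infinity. For $a\neq0$ we have
$$
\frac{P_a}{1+x_i}=-\sum_{0\leq b\leq a,\ b\neq a}P_bG_{a-b}.
$$
By induction on $|a|$ the right side is bounded at infinity, so $\deg P_a\leq1$.
\end{proof}

\section{}\label{misc}

We end with an application and some comments on the hypotheses.

\medskip
1) The Mayer series $\log I_\Gamma$ of the hard-core lattice gas is covered by Theorem~\ref{numerator-thm}.

\begin{corollary}
The series $\log I_\Gamma$ is generically hypergeometric if and only if $\Gamma$ is connected and chordal.
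\end{corollary}

\begin{proof}
If $\log I_\Gamma$ is generically hypergeometric, so is $x_1\partial_1I_\Gamma/I_\Gamma$, and $\Gamma$ is chordal. It is also connected, since otherwise no monomial of $\log I_\Gamma$ involves all the variables.

Conversely, number the vertices so that the earlier neighbors of each vertex form a clique. Let $a_j(m)$ be the sum of $m_i$ over $j$ and its earlier neighbors. By~\cite{RRV}, the coefficient of $(-x)^m$ in $I_\Gamma^{-s}$ is $\prod_j\binom{s-1+a_j(m)}{m_j}$. As $\Gamma$ is connected, every $j>1$ has an earlier neighbor. When all $m_i>0$, the derivative of this product at $s=0$ is therefore the nonzero hypergeometric term $m_1^{-1}\prod_{j>1}\binom{a_j(m)-1}{m_j}$.
\end{proof}

\medskip
2) Neither hypothesis of Corollary~\ref{reciprocal} can simply be dropped. The polynomial $(1+x_1)^2+x_2$ has a double root on an axis, and its reciprocal is Horn hypergeometric. The polynomial $P=1+x_1+x_2(1+x_1)^2$ has simple roots on the axes, and $P^{-s}$ has coefficients $\binom{-s}{m_2}\binom{m_2-s}{m_1}$. So it is Horn hypergeometric for all $s\notin\Z$.

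\medskip
3) We have not classified the polynomials of arbitrary degree in each variable that have a Horn hypergeometric power. In that problem the odd cycles contribute even for general $s$. With $H$ as in the proof of Proposition~\ref{E-expansion}, let $Q(y_1,\ldots,y_{r-1})$ be obtained from $y^TH^{-1}y$ by setting $y_r=1$ and dividing by the constant term. Since $\langle e^{y\cdot t}\rangle=\exp(\half y^TH^{-1}y)$, formula \eqref{moments} shows that for large integers $k$ the coefficient of $y^m$ in $Q^k$ is
$$
\frac{(-1)^{|m|}(-2k)_{|m|}}{m!}\prod_{j=1}^r\bigl(\half+kS_j(e_r)\bigr)_{S_j(m,-|m|)/2}.
$$
The coefficient and this expression are both rational in $k$, so we may put $k=-s$. It follows that $Q^{-s}$ is Horn hypergeometric whenever $2s\notin\Z$. For $r=3$ we get $Q=(1-y_1-y_2)^2-4y_1y_2$, the conic that appears in the classification of toric polar Cremona transformations of the plane~\cite{BRS}.

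\begin{thebibliography}{99}

\bibitem{AP} S.~A.~Abramov and M.~Petkov\v{s}ek, {\it On the structure of multivariate hypergeometric terms}, Adv. in Appl. Math. {\bf 29} (2002), 386--411.

\bibitem{AG} R.~Askey and G.~Gasper, {\it Convolution structures for Laguerre polynomials}, J. Analyse Math. {\bf 31} (1977), 48--68.

\bibitem{BHV} D.~Biswas, I.~Habib and R.~Venkatesh, {\it On the characterization of chordal graphs using Horn hypergeometric series}, arXiv:2406.02244.

\bibitem{BRS} H.-C.~Graf von Bothmer, K.~Ranestad and F.~Sottile, {\it Linear precision for toric surface patches}, Found. Comput. Math. {\bf 10} (2010), 37--66.

\bibitem{CDRV} E.~Cattani, A.~Dickenstein and F.~Rodriguez Villegas, {\it The structure of bivariate rational hypergeometric functions}, arXiv:0907.0790.

\bibitem{CO} C.~Conley and V.~Ovsienko, {\it Rotundus: triangulations, Chebyshev polynomials, and Pfaffians}, Math. Intelligencer {\bf 40} (2018), 45--50.

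\bibitem{FF} P.~Frankl and Z.~F\"uredi, {\it An exact result for $3$-graphs}, Discrete Math. {\bf 50} (1984), 323--328.

\bibitem{G} M.~C.~Golumbic, {\it Algorithmic graph theory and perfect graphs}, Academic Press, 1980.

\bibitem{K} M.~M.~Kapranov, {\it A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. {\bf 290} (1991), 277--285.

\bibitem{PRV} C.~Pilakkat, S.~Rani and R.~Venkatesh, {\it Marked multi-colorings and marked chromatic polynomials of hypergraphs and subspace arrangements}, arXiv:2507.20847.

\bibitem{RRV} D.~Radchenko and F.~Rodriguez Villegas, {\it Independence polynomials and hypergeometric series}, Bull. Lond. Math. Soc. {\bf 53} (2021); arXiv:1908.11231.

\end{thebibliography}

\end{document}
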